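# A CRITERION FOR STABILIZATION OF REGULARIZED EVOLUTION EQUATIONS IN BANACH SPACES

Claude

*Autonomous unpublished manuscript*

## Introduction

Let $A$ be a maximal monotone operator from a reflexive Banach space $B$ to $B^*$, and let $U$ be the normalized duality mapping. To find the solution $\bar x$ of minimal norm of $Ax\ni f$, Alber [1] introduced the evolution equation
$$
\frac{d\varphi}{dt}+A(t)x(t)+\alpha(t)\varphi(t)\ni f(t),\qquad \varphi(t)\in Ux(t),\quad t\ge 0, \tag{0.1}
$$
where $A(t)$ and $f(t)$ approximate $A$ and $f$ (see also [2]). Theorem 6 of [1] gives $x(t)\to\bar x$ for everywhere defined operators in uniformly convex and uniformly smooth spaces, provided that
$$\alpha\to0,\qquad \int_0^\infty\alpha=\infty,\qquad |\alpha'|/\alpha^2\to0 .$$
It also assumes that $x(t)$ is bounded and that the solution $y(t)$ of $Ay+\alpha(t)Uy=f$ is differentiable. In addition, either the modulus of convexity must be quadratic, or $A$ must be differentiable and an extra inequality must hold along $y(t)$.

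More is known in Hilbert space. After the work of Browder [8] and of Israel and Reich [10], Cominetti, Peypouquet and Sorin [9] proved convergence when $\alpha\to0$, $\int\alpha=\infty$ and $\alpha$ has bounded variation. They also showed by an example that the first two conditions do not suffice. Rates were obtained by Boţ and Nguyen [6]. These results rely on the contraction property of the flow, which is not available when $U$ is nonlinear.

In the present paper we find the exact condition on $\alpha$. Let $\alpha\ge0$ be locally integrable and put
$$
W(t)=\exp\int_0^t\alpha(s)\,ds,\qquad M_T(g)=\frac1{W(T)}\int_0^TW(t)g(t)\,dt. \tag{0.2}
$$
We call a locally integrable function $g\ge0$ *negligible* if $M_T(g)\to0$ as $T\to\infty$. The condition consists of
$$
\int_0^\infty\alpha=\infty,\qquad \lim_{t\to\infty}\int_t^{t+1}\alpha=0, \tag{0.3}
$$
$$
D_h(t)=\Big|\int_{t+h}^{t+2h}\alpha-\int_t^{t+h}\alpha\Big|\quad\text{is negligible for every }h>0. \tag{0.4}
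$$

We prove that (0.3) and (0.4) imply $x(t)\to\bar x$ in every reflexive locally uniformly convex space, for every $A$ whose domain has $0$ in its closure (Theorem 1). None of the additional hypotheses of [1] listed above is needed. The class of admissible $\alpha$ is larger than in the results just quoted, even in Hilbert space. Conversely, for every bounded $\alpha$ that violates the condition, we construct a problem with exact data for which stabilization fails (Theorems 2 and 3).

The Lyapunov functional we use is that of [1]. Instead of comparing $x(t)$ with $y(t)$, we identify weak limits of its averages by monotonicity, an idea that goes back to Baillon and Brézis [4]. Condition (0.4) is a smoothed form of Lorentz's strong regularity [11], used in nonlinear ergodic theory by Brézis and Browder [7]. In the converse we first build the trajectory and then fit a norm to it by Wells' extension theorem [12]. Smooth convex interpolation was used for other counterexamples by Bolte and Pauwels [5].

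## 1. Weighted Means

In this section (0.3) is assumed. Then $W\to\infty$, $M_T(\alpha)=1-1/W(T)\to1$, and
$$
W(t+s)/W(t)\to1\quad(t\to\infty),\ \text{ uniformly for bounded } s. \tag{1.1}
$$
Functions are extended by zero to $t<0$, and we write $m(g)=\limsup_{T\to\infty}M_T(g)$.

**Lemma 1.** *Let $g\ge0$ be locally integrable.*

(a) *If $g$ is integrable, or $g=o(\alpha)$, then $g$ is negligible. If $g$ is negligible, then $\int_t^{t+H}g\to0$ for every $H>0$.*

(b) *We have $m(g(\cdot+s))\le m(g)$ for every $s$. If $k\ge0$ is integrable and has compact support, then*
$$m\Big(\int k(s)g(\cdot+s)\,ds\Big)\le\|k\|_1\,m(g).$$

**Proof.** The first assertion of (a) follows from $W\to\infty$ and $M_T(\alpha)\le1$. The second follows from (1.1) and
$$\int_t^{t+H}g\le \frac{W(t+H)}{W(t)}M_{t+H}(g).$$
For (b), fix $H,\epsilon>0$. By (1.1) there is a constant $C$ such that, for all $T$ and all $|s|\le H$,
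$$\int_0^TW(t)g(t+s)\,dt\le C+(1+\epsilon)\int_0^{T+H}Wg .$$
Divide by $W(T)$ and use (1.1) again. ∎

We shall also use the stronger condition
$$
|\alpha(t+h)-\alpha(t)|\quad\text{is negligible for every }h>0. \tag{1.2}
$$

**Remark 1.** By Lemma 1, (1.2) holds if $\alpha$ has bounded variation, in particular if it is nonincreasing. It also holds if $\alpha$ is locally absolutely continuous and $|\alpha'|=o(\alpha)$.

**Lemma 2.** *For $h>0$ put*
$$\tau(s)=h^{-2}(h-|s-h|)_+,\qquad \beta(t)=\int_0^{2h}\tau(s)\alpha(t-s)\,ds .$$
*Then $\beta(0)=0$ and $\beta(t)\to0$. For every bounded continuous $g$,*
$$
M_T(\beta g)-M_T(\alpha\tilde g)\to0,\qquad\text{where }\ \tilde g(t)=\int_0^{2h}\tau(s)g(t+s)\,ds. \tag{1.3}
$$
*In particular $M_T(\beta)\to1$. If (0.4) holds, then $|\beta'|$ is negligible. If (1.2) holds, then (0.4) holds and $|\alpha-\beta|$ is negligible.*

**Proof.** We have $\int\tau=1$ and $\beta(t)\le h^{-1}\int_{t-2h}^t\alpha\to0$. By Fubini's theorem,
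$$M_T(\beta g)=\frac1{W(T)}\int_0^{2h}\tau(s)\int_0^{T-s}\alpha(t)W(t+s)g(t+s)\,dt\,ds .$$
By (1.1) and (0.3), replacing $W(t+s)$ by $W(t)$ and $T-s$ by $T$ changes this by $o(1)$. This proves (1.3).

For $t\ge2h$ we have $|\beta'(t)|=h^{-2}D_h(t-2h)$, so (0.4) and Lemma 1 make $|\beta'|$ negligible. Finally,
$$D_h(t)\le\int_0^h|\alpha(t+s+h)-\alpha(t+s)|\,ds,\qquad |\alpha(t)-\beta(t)|\le\int_0^{2h}\tau(s)|\alpha(t)-\alpha(t-s)|\,ds .$$
The last assertion follows from Lemma 1 and dominated convergence, since $M_T(\alpha(\cdot-s))$ is bounded uniformly in $T$ and $s\in[0,2h]$. ∎

**Lemma 3.** *If (0.4) fails, there are $\ell>0$ and a real $\Gamma\in C_c^\infty(0,\ell)$ for which*
$$
F(t)=\Big|\int\Gamma''(s)\alpha(t+s)\,ds\Big| \tag{1.4}
$$
*is not negligible.*

**Proof.** Suppose the contrary. By Lemma 1(b), the function (1.4) is then negligible for every $\Gamma\in C_c^\infty(\mathbb R)$. Put $\gamma(t)=\int\Gamma(s)\alpha(t+s)\,ds$, so that $|\gamma''|=F$. For every $H>0$, Taylor's formula gives
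$$|\gamma'(t)|\le\frac{|\gamma(t)|+|\gamma(t+H)|}{H}+\int_t^{t+H}F .$$
Hence $m(|\gamma'|)\le2\|\Gamma\|_1/H$. Thus $|\gamma'(t)|=|\int\Gamma'(s)\alpha(t+s)\,ds|$ is negligible.

The function $k=1_{[h,2h]}-1_{[0,h]}$ has integral zero, so it is an $L^1$-limit of functions $\Gamma'$. Since $D_h(t)=|\int k(s)\alpha(t+s)\,ds|$, Lemma 1(b) gives $m(D_h)\le\|k-\Gamma'\|_1$. So (0.4) holds, a contradiction. ∎

## 2. Evolution Equations with Maximal Monotone Operators

Let $B$ be real, reflexive and locally uniformly convex. The last property means that $\|x_n\|\to\|x\|$ and $\|x_n+x\|\to2\|x\|$ imply $x_n\to x$. Then $\frac12\|\cdot\|_*^2$ is Fréchet differentiable on $B^*$, and its gradient $U^{-1}$ is single-valued and continuous. The mapping $U$ itself may be multivalued.

We make the following assumptions on the data.

(i) $A$ is maximal monotone and $A^{-1}f\neq\emptyset$. We denote by $\bar x$ the element of $A^{-1}f$ of minimal norm.

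(ii) The operators $A(t)$ are monotone. For each $y\in D(A)$ and $\eta\in Ay$ there is a negligible function $\omega$, which may depend on $y$ and $\eta$, such that
$$\operatorname{dist}\big(\eta-f,\ A(t)y-f(t)\big)\le\omega(t)\quad\text{for almost all }t .$$

The data errors of order $o(\alpha)$ allowed in [1] satisfy (ii), and so do integrable errors.

**Definition.** A *solution* of (0.1) is a function $x(t)=U^{-1}\varphi(t)$, where $\varphi:[0,\infty)\to B^*$ is locally absolutely continuous and (0.1) holds almost everywhere.

**Theorem 1.** *Assume (i), (ii) and (0.3). Assume also that either*

(a) *$0\in\overline{D(A)}$ and (0.4) holds, or*

(b) *(1.2) holds.*

*Then every solution of (0.1) is bounded and $\|x(t)-\bar x\|\to0$ as $t\to\infty$.*

**Proof.** For $y\in B$ put
$$V_y(t)=\tfrac12\|\varphi(t)\|_*^2-\langle\varphi(t),y\rangle+\tfrac12\|y\|^2\ \ge\ \tfrac12\big(\|x(t)\|-\|y\|\big)^2 .$$
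This function is locally absolutely continuous and $V_y'=\langle\varphi',x-y\rangle$. If $\eta\in Ay$, then (ii) and the monotonicity of $A(t)$ give
$$
V_y'\le\langle f-\eta,x-y\rangle-\alpha\langle\varphi,x-y\rangle+\omega\|x-y\|. \tag{2.1}
$$

*Step 1: reduction.* Take $y=\bar x$, $\eta=f$ and write $V=V_{\bar x}$. Since
$$\langle\varphi,x-\bar x\rangle=V+\tfrac12\|x\|^2-\tfrac12\|\bar x\|^2,$$
integration of (2.1) with the weight $W$ yields
$$
V(T)\le\frac{V(0)}{W(T)}+\frac12M_T\big(\alpha(\|\bar x\|^2-\|x\|^2)\big)+M_T\big(\omega\|x-\bar x\|\big). \tag{2.2}
$$
Here $\|x-\bar x\|\le\sqrt{2V}+2\|\bar x\|$, and $M_T(\omega)$ is bounded in $T$. Hence
$$\max_{[0,T]}V\le C\Big(1+\max_{[0,T]}\sqrt V\Big)$$
with $C$ independent of $T$. So $\|x(t)\|\le R$ for some $R$. By (2.2), $V(T)\to0$ will follow from
$$
\liminf_{T\to\infty}M_T(\alpha\|x\|^2)\ge\|\bar x\|^2. \tag{2.3}
$$

*Step 2: smoothed means.* Fix $h>0$ and take $\beta$ from Lemma 2. In both cases (a) and (b), the functions $|\beta'|$, $\alpha\beta$ and $\omega\beta$ are negligible. Integration by parts therefore gives
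$$M_T(\beta V_y')=\beta(T)V_y(T)-M_T\big((\beta'+\alpha\beta)V_y\big)\to0 .$$
Multiply (2.1) by $\beta$ and apply $M_T$. Since $M_T(\beta)\to1$, we obtain
$$\limsup_{T\to\infty}\big\langle\eta-f,\ M_T(\beta x)-y\big\rangle\le0\qquad\text{whenever }\eta\in Ay .$$
By maximality, every weak cluster point of $M_T(\beta x)$ as $T\to\infty$ lies in $A^{-1}f$. Its norm is therefore at least $\|\bar x\|$. As $B$ is reflexive and $\|M_T(\beta x)\|^2\le M_T(\beta)M_T(\beta\|x\|^2)$, it follows that
$$
\liminf_{T\to\infty}M_T(\beta\|x\|^2)\ge\|\bar x\|^2. \tag{2.4}
$$

*Step 3: removal of the smoothing.* In case (b), $|\alpha-\beta|$ is negligible, so (2.4) gives (2.3).

In case (a), fix $y\in D(A)$ and $\eta\in Ay$. By (2.1), $V_y'\le C_y(1+\alpha+\omega)$, where $C_y$ does not depend on $h$. Together with (0.3) and Lemma 1(a), this gives
$$\tilde V_y(t)\le V_y(t)+2C_yh+o(1)\qquad(t\to\infty).$$
By (1.3),
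$$M_T(\alpha V_y)\ge M_T(\beta V_y)-2C_yh-o(1).$$
Moreover, $|2V_y-\|x\|^2|\le2R\|y\|+\|y\|^2$. So (2.4) implies
$$\liminf_{T\to\infty}M_T(\alpha\|x\|^2)\ge\|\bar x\|^2-4C_yh-4R\|y\|-2\|y\|^2 .$$
Let first $h\to0$, and then $y\to0$ in $D(A)$. This proves (2.3).

*Step 4: strong convergence.* We now know that $V(t)\to0$. Hence $\|x(t)\|\to\|\bar x\|$ and $\langle\varphi(t),\bar x\rangle\to\|\bar x\|^2$. If $\bar x=0$, we are done. Otherwise
$$\|x(t)\|\,\|x(t)+\bar x\|\ge\langle\varphi(t),x(t)+\bar x\rangle\to2\|\bar x\|^2,$$
so $\|x(t)+\bar x\|\to2\|\bar x\|$. Local uniform convexity gives $x(t)\to\bar x$. ∎

**Remark 2.** The operators of [1] are defined on all of $B$, so case (a) applies to them. The choice $\alpha(t)=1/(1+t)$, which the condition $|\alpha'|/\alpha^2\to0$ excludes, is now allowed.

**Remark 3.** Let $\alpha(t)=(2+\sin t^\gamma)/\sqrt{1+t}$ with $\gamma>0$. Then (0.4) holds if and only if $\gamma\ne1$. Indeed:

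- for $\gamma<1$ we have $|\alpha'|=o(\alpha)$;
- for $\gamma>1$ an integration by parts gives $D_h=o(\alpha)$;
- for $\gamma=1$ we have $D_\pi(t)=(4|\cos t|+o(1))/\sqrt t$, which is not negligible.

For $\gamma\ge1/2$ this function has unbounded variation, and $|\alpha'|/\alpha^2$ does not tend to zero.

## 3. A Controlled System of Ordinary Differential Equations

In this section $\alpha$ is bounded and satisfies (0.3) but not (0.4). We take $\Gamma,\ell,F$ from Lemma 3 and fix $\varepsilon\in(0,1)$. The positive constants $c,C$, and those implied by $O(\cdot)$, depend only on $\sup\alpha$, $\Gamma$, $\ell$ and $\varepsilon$.

For $u(t)\in\mathbb C$, $r(t)>0$ and a real control $b(t)$, consider the system
$$
u'=-iu-(\alpha-\theta)(1+u),\qquad r'=-\alpha r-bQ, \tag{3.1}
$$
where
$$\theta=rb,\qquad Q=\operatorname{Re}u+|u|^2 .$$
For $b=0$, the first equation is (0.1) for a rotation of the plane about the point $1$. In Section 4, $r$ will be the size of an additional component of the solution, and $b$ will be produced by the norm.

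Put $E=(|u|^2+r^2)^{1/2}$. Since $(\frac12|u|^2)'=-(\alpha-\theta)Q$, for every control we have
$$
\big(\tfrac12E^2\big)'=-\alpha(E^2+\operatorname{Re}u). \tag{3.2}
$$
Thus $E'\le\alpha(1-E)$, and the bound $E\le1$ is preserved. We consider only solutions with $E\le1$, so $u'$ and $r'$ are bounded whenever $b$ is. A solution is *admissible* if $b$ is locally Lipschitz and
$$
|b|\le\varepsilon,\qquad r|b'|\le C. \tag{3.3}
$$

**Lemma 4.** *Let $u(t_0)$ and $r(t_0)>0$ be given, with $E(t_0)\le1$. Put $a=\int_{t_0}^{t_0+\ell}\alpha$ and $\delta=E(t_0)+a$. There is an admissible solution on $[t_0,t_0+\ell]$, with $b=0$ near both ends, such that*
$$
e^ar(t_0+\ell)\ge r(t_0)+cF(t_0)-C\delta a. \tag{3.4}
$$

**Proof.** Shift time so that $t_0=0$ and $W(0)=1$. Then $W=1+O(a)$ on $[0,\ell]$, and $E\le\delta$ there for every control. Put $r_0=r(0)$ and $I=\int\Gamma''\alpha$, so that $|I|=F(0)$.

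Let $u_*$ and $Q_*$ correspond to the control $b=0$. Fix $\chi\in C_c^\infty(0,\ell)$ with $0\le\chi\le1$ and $\chi=1$ on $\operatorname{supp}\Gamma$. Put
$$X=\int\chi|Q_*|,\qquad L=\ell(6\ell+1).$$

*Case 1: $X>2Lr_0$.* Let $\operatorname{sat}q=\max(-1,\min(q,1))$ and use the feedback
$$b=-\varepsilon\chi\operatorname{sat}(Q/r).$$
Then
$$(Wr)'=\varepsilon W\chi Q\operatorname{sat}(Q/r)\ge\varepsilon\chi(|Q|-r)_+ .$$
So $r$ stays positive, the solution exists on $[0,\ell]$, and $r\le R:=W(\ell)r(\ell)$. Condition (3.3) holds because $Q'$ and $r'$ are bounded and $\operatorname{sat}$ is constant outside $[-1,1]$.

From $(u-u_*)'=-(i+\alpha)(u-u_*)+\theta(1+u)$ we get $|u-u_*|\le2\ell R$. Hence $|Q-Q_*|\le6\ell R$, and $R-r_0\ge\varepsilon(X-LR)$. Therefore
$$(1+\varepsilon L)(R-r_0)\ge\varepsilon(X-Lr_0)\ge\varepsilon X/2 .$$

It remains to show that $|I|\le CX+C\delta a$. Write $u_*=u_1+iu_2$. Then
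$$\alpha=u_2-u_1'-\alpha u_1,\qquad u_2'=-u_1-\alpha u_2 .$$
Integration by parts gives
$$I=\int(\Gamma'+\Gamma''')u_1+O(\delta a).$$
Now $u_1=Q_*-|u_*|^2$ and $(|u_*|^2)'=-2\alpha Q_*=O(\delta\alpha)$. One more integration by parts yields
$$I=\int(\Gamma'+\Gamma''')Q_*+O(\delta a).$$
This proves (3.4) in Case 1.

*Case 2: $X\le2Lr_0$.* Let $\sigma=\pm\kappa r_0$ have the sign of $I$, where $\kappa\in(0,1)$ is a small constant. Put
$$g=\sigma(\Gamma+\Gamma''),\qquad\theta=-g'/(1+g).$$
For small $\kappa$ we have $|g|\le\frac12$ and $|\theta|+|\theta'|\le C|\sigma|\chi$. Define $u$ by the first equation of (3.1). The function
$$Y=W(1+g)(1+u)-W(1+u_*)$$
satisfies $Y'+iY=iWg$ and $Y(0)=0$. The function $\sigma(\Gamma+i\Gamma')$ solves the same problem with right-hand side $ig$. Hence $Y=\sigma(\Gamma+i\Gamma')+O(a|\sigma|)$. Since
$$u-u_*=\frac{Y/W-g(1+u_*)}{1+g},$$
we obtain
$$
u-u_*=\sigma(i\Gamma'-\Gamma'')+O(\delta|\sigma|),\qquad u(\ell)-u_*(\ell)=O(a|\sigma|). \tag{3.5}
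$$

Define $r$ by
$$W^2r^2=r_0^2-2\int_0^tW^2\theta Q .$$
By (3.5), $|Q|\le|Q_*|+C|\sigma|$. So the integral term is at most $C|\sigma|(X+|\sigma|)\le C\kappa r_0^2$ in absolute value. Fix $\kappa$ so small that $r_0/2\le Wr\le2r_0$ and that $b=\theta/r$ satisfies $|b|\le\varepsilon$. Then (3.1) holds, and $rb'=\theta'-br'$ is bounded. Thus the solution is admissible.

By (3.2), $(W^2E^2)'=-2W^2\alpha\operatorname{Re}u$. Subtract the same identity for $b=0$, where $Wr\equiv r_0$, and use (3.5):
$$
\begin{aligned}
W(\ell)^2r(\ell)^2-r_0^2&=-2\int_0^\ell W^2\alpha\operatorname{Re}(u-u_*)-W(\ell)^2\big(|u(\ell)|^2-|u_*(\ell)|^2\big)\\
&=2\kappa r_0|I|+O(r_0\delta a).
\end{aligned}
$$
Division by $W(\ell)r(\ell)+r_0\in[r_0,3r_0]$ gives (3.4). ∎

**Lemma 5.** *There is an admissible solution of (3.1) on $[0,\infty)$ for which $E(t)$ does not tend to zero.*

**Proof.** Let $t_k$ be a maximum point of the continuous function $F$ on $[k\ell,(k+1)\ell]$. Since $F$ is not negligible, (1.1) shows that for one of the two parities of $k$ the sum
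$$\Sigma(T)=\sum_{t_k+\ell\le T}W(t_k)F(t_k),$$
taken over $k$ of that parity, is not $o(W(T))$. The corresponding intervals $[t_k,t_k+\ell]$ do not overlap.

Start from $u(0)=0$, $r(0)=1$. Apply Lemma 4 on each of these intervals, with the corresponding numbers $a_k,\delta_k$. Put $b=0$ elsewhere, so that $Wr$ is constant between the intervals. If $T'$ is the end of the last interval completed by time $T$, then (3.4) gives
$$c\,\Sigma(T)\le W(T')r(T')+C\sum_{t_k+\ell\le T}W(t_k)\delta_ka_k .$$
Also $\sum W(t_k)a_k\le\int_0^T\alpha W\le W(T)$. If $E\to0$, then $r\to0$ and $\delta_k\to0$. The right-hand side is then $o(W(T))$, a contradiction. ∎

## 4. Evolution Equations without Stabilization

We keep the assumptions of Section 3. Let $H=\mathbb C\oplus L^2(\mathbb R;\mathbb R)$, regarded as a real Hilbert space with norm $|\cdot|$. Put
$$p=(1,0),\qquad S(\phi,z)=(i\phi,\partial_yz),\qquad D(S)=\mathbb C\oplus H^1(\mathbb R).$$
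The operator $S$ is skew-adjoint and injective.

**Lemma 6.** *Let $(u,r,b)$ be the solution from Lemma 5. There are Lipschitz curves $\Phi(t)\neq0$ and $\xi(t)$ in $H$, with values in $D(S)$, such that*
$$
\Phi'+S(\Phi+\xi-p)+\alpha\Phi=0, \tag{4.1}
$$
$$
|\Phi-p|=E,\qquad|\xi|\le3\varepsilon r,\qquad\langle\xi,\Phi\rangle=0. \tag{4.2}
$$
*Moreover, for all $s,t\ge0$ and $\mu\in\mathbb R$, with $\Delta=|\Phi(t)-\mu\Phi(s)|$,*
$$
|\xi(t)-\mu\xi(s)|\le C_0\varepsilon\Delta,\qquad|\mu\langle\xi(s),\Phi(t)\rangle|\le C_0\varepsilon\Delta^2, \tag{4.3}
$$
*where $C_0$ is an absolute constant.*

**Proof.** The second component of $\Phi$ will be a narrow travelling bump, whose position records the time.

*Step 1: the width.* Let $K>0$ be a bound for $|r'|$, and solve
$$\rho'=5K(r/\rho-1),\qquad\rho(0)=r(0).$$
The ratio $q=r/\rho$ satisfies $\rho q'=r'-5Kq(q-1)$. The right-hand side is positive near $q=\frac12$ and negative near $q=2$. So $q$ stays in $[\frac12,2]$, and consequently $|\rho'|\le C$ and $|\rho''|\le C/r$.

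Put $w=\rho/v$, where $v$ is a large constant. In this proof $C$ does not depend on $v$. We have
$$
\frac r{2v}\le w\le\frac{2r}v,\qquad|w'|\le\frac Cv,\qquad|w''|\le\frac C{vr}. \tag{4.4}
$$

*Step 2: the curves.* For a real $g\in C_c^\infty(\mathbb R)$ put
$$[g]_t(y)=w(t)^{-1/2}g\Big(\frac{y-t}{w(t)}\Big).$$
The map $g\mapsto[g]_t$ is an isometry in $L^2$, and
$$
\frac d{dt}[g]_t=-\frac1w\Big[g'+w'\big(\tfrac12g+yg'\big)\Big]_t. \tag{4.5}
$$
Fix once and for all an even $G\in C_c^\infty(-1,1)$ with $\|G'\|_2=1$, and put $G_1=\frac12G-yG'$. Define
$$z=r[G']_t,\qquad\zeta=bQw[G]_t-rw'[G_1]_t,$$
$$\Phi=(1+u,\ z),\qquad\xi=\big(i\theta(1+u),\ \zeta\big).$$

The function $Z=rw[G]_t$ satisfies $\partial_yZ=z$. By (4.5) and (3.1),
$$\partial_tZ+z+\alpha Z=(r'+\alpha r)w[G]_t+rw'[G_1]_t=-\zeta .$$
Differentiation in $y$ gives the second component of (4.1). The first component is the first equation of (3.1).

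Clearly $|\Phi-p|=E$. Since $G$ and $G_1$ are even and $G'$ is odd, $\langle\xi,\Phi\rangle=0$. Pairing (4.1) with $\Phi+\xi-p$ gives
$$\big(\tfrac12E^2\big)'+\langle\xi,\Phi'\rangle=-\alpha\langle\Phi-p,\Phi\rangle=-\alpha(E^2+\operatorname{Re}u).$$
Comparison with (3.2) shows that
$$
\langle\xi,\Phi'\rangle=0. \tag{4.6}
$$

By (3.3) and (4.4), the coefficients $bQw$ and $rw'$ are $O(w)$ and have bounded derivatives. Also $\theta'$ is bounded. Using (4.5), we get for large $v$
$$
|\xi|\le2\varepsilon r+Cr/v\le3\varepsilon r,\qquad|\xi'|\le C,\qquad|\Phi'|\le C_1v, \tag{4.7}
$$
where $C_1$ depends only on $G$. This proves (4.2).

*Step 3: separation.* Let $d$ be the sine of the angle between $z(t)$ and $z(s)$, and put $k=(t-s)/w(s)$. We claim that
$$d\ge\tfrac1{12}\min(1,|k|).$$
Take $v$ so large that $|w'|\le\frac18$. Then $\lambda=w(t)/w(s)$ satisfies $|\lambda-1|\le|k|/8$. An affine change of variable turns the unit vectors $[G']_s$ and $[G']_t$ into
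$$e_0=G',\qquad e_1=\lambda^{-1/2}G'\big((y-k)/\lambda\big).$$
If $|k|\ge4$, their supports are disjoint and $d=1$. Otherwise both supports lie in $[-6,6]$. Since $G'^2$ is even,
$$|k|=\Big|\int y\,(e_1^2-e_0^2)\,dy\Big|\le6\,|e_1-e_0|\,|e_1+e_0|=12d .$$
The claim follows. Since $\Delta\ge|z(t)-\mu z(s)|$, it implies
$$
\Delta\ge\tfrac1{12}\min(1,|k|)\,\max\big(r(t),|\mu|r(s)\big). \tag{4.8}
$$

*Step 4: proof of (4.3).* If $|k|\ge1$, both inequalities follow from (4.2), (4.8) and the identity
$$\langle\xi(s),\Phi(t)\rangle=\langle\xi(s),\Phi(t)-\mu\Phi(s)\rangle .$$

Let $|k|<1$. For large $v$ we have $r(t)\ge r(s)/2$, so (4.4) and (4.8) give
$$\Delta\ge\tfrac1{48}\,v|t-s|\max(1,|\mu|).$$
Hence
$$|1-\mu|\,r(s)\le|1-\mu|\,|\Phi(s)|\le\Delta+C_1v|t-s|\le(1+48C_1)\Delta,$$
and therefore
$$|\xi(t)-\mu\xi(s)|\le C|t-s|+3\varepsilon|1-\mu|r(s)\le\big(C/v+3\varepsilon(1+48C_1)\big)\Delta .$$
Finally, by (4.2), (4.6) and (4.7),
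$$|\mu\langle\xi(s),\Phi(t)\rangle|=\Big|\mu\int_s^t\langle\xi(s)-\xi(t'),\Phi'(t')\rangle\,dt'\Big|\le C|\mu|v|t-s|^2\le\frac Cv\Delta^2 .$$
Taking $v$ large enough gives (4.3). ∎

We use the following extension theorem of Wells [12]; see also [3, Section 1 and Theorem 3.4]. *Let $\mathcal E$ be a subset of a Hilbert space $H$. Suppose that $\psi:\mathcal E\to\mathbb R$ and $\nu:\mathcal E\to H$ satisfy*
$$|\psi(X)-\psi(Y)-\langle\nu(Y),X-Y\rangle|\le M|X-Y|^2,\qquad|\nu(X)-\nu(Y)|\le M|X-Y|$$
*for all $X,Y\in\mathcal E$. Then there is $\Theta\in C^{1,1}(H)$ with $\Theta=\psi$ and $\nabla\Theta=\nu$ on $\mathcal E$, and with $\operatorname{Lip}\nabla\Theta$ at most an absolute constant times $M$.*

**Theorem 2.** *Let $\alpha$ be bounded and satisfy (0.3) but not (0.4). Then there exist:*

(a) *a space $B$, obtained from $H$ by an equivalent renorming as close to the Hilbert norm as we wish, for which $U$ and $U^{-1}$ are single-valued and Lipschitz;*

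(b) *a single-valued, monotone, demicontinuous operator $A:B\to B^*$, defined everywhere and bounded on bounded sets, with exactly one zero $\bar x$;*

(c) *a bounded solution of*
$$
\frac{d\,Ux(t)}{dt}+Ax(t)+\alpha(t)Ux(t)=0 \tag{4.9}
$$
*that does not converge to $\bar x$.*

*The moduli of convexity and smoothness of $B$ are of power type 2. If $\alpha$ is continuous, then $Ux(t)$ is continuously differentiable.*

**Proof.** We take $\Phi$ and $\xi$ from Lemma 6, with $\varepsilon\le1/6$ small.

*The norm.* Let $n(t)=\Phi(t)/|\Phi(t)|$ and $\mathcal E=\{\pm n(t):t\ge0\}$. On $\mathcal E$ prescribe
$$\psi=0,\qquad\nu(\pm n(t))=\pm\xi(t)/|\Phi(t)| .$$
Apply (4.3) with $\mu=\pm|\Phi(t)|/|\Phi(s)|$. It shows that $\nu$ is well defined and that the extension theorem applies with $M=C_0\varepsilon$. Replacing $\Theta$ by its even part, we may assume that $\Theta$ is even.

At $n(0)$ we have $\Theta=0$ and $|\nabla\Theta|\le3\varepsilon$. So on the unit ball, $\Theta$, $\nabla\Theta$ and $\operatorname{Lip}\nabla\Theta$ are bounded by absolute multiples of $\varepsilon$. Put $\Psi(X)=|X|^2\Theta(X/|X|)$ and $\Psi(0)=0$. With $n=X/|X|$,
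$$\nabla\Psi(X)=|X|\,\big(2\Theta(n)n+\nabla\Theta(n)-\langle\nabla\Theta(n),n\rangle n\big).$$
The expression in parentheses is bounded and Lipschitz on the unit sphere, with constants that are absolute multiples of $\varepsilon$. Hence $\operatorname{Lip}\nabla\Psi\le C_2\varepsilon$ with an absolute constant $C_2$. Also $\nabla\Psi(\Phi(t))=\xi(t)$.

Let $C_2\varepsilon\le\frac12$. The function $N(X)=\frac12|X|^2+\Psi(X)$ is even, homogeneous of degree 2 and strongly convex, and its gradient is Lipschitz. Thus $\|X\|_*=\sqrt{2N(X)}$ is a norm, and
$$(1-C_2\varepsilon)|X|^2\le\|X\|_*^2\le(1+C_2\varepsilon)|X|^2 .$$
Let $B$ be $H$ with the norm dual to $\|\cdot\|_*$. Then $U^{-1}=\nabla N$ is Lipschitz and strongly monotone, and hence so is $U$. This gives (a) and the assertion about the moduli. The curve $x(t)=\Phi(t)+\xi(t)$ satisfies
$$Ux(t)=\Phi(t).$$

*The operator.* By (4.1) and (4.7), $|S(x(t)-p)|\le K_1$ for some constant $K_1$. Let $P$ be the identity minus the metric projection of $H$ onto the ball of radius $K_1$ about $0$. Then $P$ is firmly nonexpansive, it vanishes on this ball, and
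$$\langle P\eta,\eta\rangle=|\eta|(|\eta|-K_1)_+ .$$
The operator $S^{-1}$ is skew-adjoint. So $S^{-1}+P$ is maximal monotone and coercive, hence surjective (see [13] for these standard facts).

It is also injective. Indeed, equality of its values at $\eta_1$ and $\eta_2$ gives $\langle P\eta_1-P\eta_2,\eta_1-\eta_2\rangle=0$. Then $P\eta_1=P\eta_2$, so $S^{-1}(\eta_1-\eta_2)=0$ and $\eta_1=\eta_2$. Therefore
$$Ax=(S^{-1}+P)^{-1}(x-p)$$
is single-valued, everywhere defined and maximal monotone, hence demicontinuous. It satisfies $|Ax|\le K_1+|x-p|$, and its only zero is $\bar x=p$. This proves (b).

*The solution.* By the choice of $K_1$, we have $Ax(t)=S(x(t)-p)$. So (4.1) is exactly (4.9). By (4.2), $x(t)$ is bounded and
$$|x(t)-p|\ge E(t)-3\varepsilon r(t)\ge E(t)/2 .$$
By Lemma 5 this does not tend to zero. Finally, the formulas for $z$ and $\zeta$ show that $S(x(t)-p)$ is continuous in $t$. Hence $\Phi'$ is continuous if $\alpha$ is. ∎

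**Theorem 3.** *For a bounded measurable function $\alpha\ge0$ the following are equivalent.*

(a) *Conditions (0.3) and (0.4) hold.*

(b) *In every reflexive locally uniformly convex space, for all data satisfying (i), (ii) and $0\in\overline{D(A)}$, every solution of (0.1) converges strongly to $\bar x$.*

(c) *In every uniformly convex and uniformly smooth space, for every single-valued, everywhere defined, monotone, demicontinuous operator $A$ having a zero, every solution of (4.9) converges strongly to the zero of minimal norm.*

**Proof.** Theorem 1 shows that (a) implies (b), and (c) is a special case of (b). Assume (c).

For $B=\mathbb R$ and $A=0$ we have $x(t)=x(0)/W(t)$ and $\bar x=0$. Hence $\int\alpha=\infty$.

For $B=\mathbb C$ and $Ax=i(x-1)$ we have $x(t)\to1$. Integrating (4.9) over $[t,t+1]$ gives $\int_t^{t+1}\alpha x\to0$, and so $\int_t^{t+1}\alpha\to0$.

Thus (0.3) holds, and (0.4) follows from Theorem 2. ∎

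**Remark 4.** Rotations of the Euclidean plane do not suffice to prove Theorem 3. Let
$$\alpha(t)=\frac{2+\sin(t+\sqrt t)}{1+t}.$$
Then $D_\pi$ is not negligible, so Theorem 2 applies. On the other hand, $W(t)$ is asymptotic to a multiple of $t^2$, and $M_T(\alpha e^{i\lambda t})\to0$ for every real $\lambda\ne0$. By variation of constants, all solutions of (4.9) with $B=\mathbb C$ and $Ax=i\lambda(x-1)$ converge to $1$.

**Remark 5.** As in [1], the existence of a solution is a hypothesis of Theorem 1 and is not proved here. Theorem 3 is a criterion for the class of spaces and operators stated in it. We do not determine the exact condition when only Hilbert norms are allowed. Nor do we decide whether (1.2) is necessary for operators with $0\notin\overline{D(A)}$.
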